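\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CK}{\mathcal{C}_K}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
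\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The inner cone property for convex sets\\ in Carnot groups of higher step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Horizontally convex sets in two-step Carnot groups are known to have an inner cone property. We determine the directions along which this property holds in every Carnot group of step at most four: the only obstruction is a quotient of Engel type. In particular, the property can hold along rigid lines, where no multiexponential map is open.

The bound on the step is sharp, since the criterion fails in every step larger than four. We also give a necessary and sufficient condition for metabelian Carnot groups of arbitrary step.
\end{abstract}

\section{Introduction and main results}

Morbidelli \cite[Theorem~1.1]{M} proved that a horizontally convex set in a Carnot group of step two contains a truncated subRiemannian cone around any horizontal segment which joins a boundary point with an interior point. This extended results of Cheeger and Kleiner \cite{CK} for the Heisenberg group and of Arena, Caruso and Monti \cite{ACM} for M\'etivier groups. In the Engel group the statement is false along one direction, see \cite{MM}. Here we find exactly when it is true, in all groups of step at most four and in all metabelian groups.

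Let $\G$ be a Carnot group with identity $\one$ and Lie algebra $\g=V_1\oplus\dots\oplus V_s$. We write $e^Z$ for the exponential of $Z\in\g$ and $\delta_t$, $t\ne0$, for the automorphism which acts as $t^j$ on $V_j$. A Euclidean norm on $V_1$ defines the subRiemannian distance $\dist$, with open balls $B(P,r)$. A \emph{line} is a curve $t\mapsto Pe^{tY}$ with $Y\in V_1\setminus\{0\}$. A set $C\subset\G$ is \emph{convex} if it meets every line in an interval, and \emph{monotone} if its complement is convex as well. No other regularity is required.

\begin{definition}
A vector $X\in V_1\setminus\{0\}$ has the \emph{inner cone property} if, for every convex set $C$ and every $P\in\ol C$ with $Pe^X\in\Int C$, there is $\e>0$ such that
\begin{equation}\label{cone}
\bigcup_{0<t\le1}B(P'e^{tX},\e t)\subset C\qquad\text{for all }P'\in\ol C\cap B(P,\e).
\end{equation}
\end{definition}

Thus Morbidelli's theorem says that every $X$ has this property if $s=2$. To our knowledge, the best result in higher step is that of Montanari and Morbidelli \cite[Theorem~1.1]{MM}. They obtain \eqref{cone} whenever some multiexponential map $(Y_1,\dots,Y_n)\mapsto e^{Y_1}\cdots e^{Y_n}$ is open at $(X,\dots,X)$, and they settle the filiform groups of the first type. Jean, Sigalotti and Socionovo \cite{JSS} showed that this openness implies that $X$ is pliable in the sense of \cite{JS}. So the method of these papers cannot reach directions which are not pliable.

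Following Le Donne and Moisala \cite{LM}, the \emph{Engel-type algebra} $\mathfrak e_n$, $n\ge1$, has basis $X_0,Y_1,\dots,Y_n,T_1,\dots,T_n,W$ and nontrivial brackets $[Y_i,X_0]=T_i$, $[Y_i,T_i]=W$. We call $X\in V_1$ an \emph{Engel direction} if there is a surjective graded homomorphism $\g\to\mathfrak e_n$, for some $n$, which maps $X$ to $X_0$. Our first result is the following.

\begin{theorem}\label{four}
Let $\G$ have step at most four. A vector $X\in V_1\setminus\{0\}$ has the inner cone property if and only if it is not an Engel direction. In particular, the property holds in all directions if and only if $\g$ has no Engel-type quotient.

In the latter case, for every $r>0$ there is $\e=\e(\G,r)>0$ such that $B(Pe^{tX},\e t)\subset C$ for $0<t\le1$, whenever $C$ is convex, $P\in\ol C$, $|X|=1$ and $B(Pe^X,r)\subset C$.
\end{theorem}

Already in step three the theorem covers directions which are not pliable, see Section~\ref{rigid}. Engel-type quotients were introduced in \cite{LM} for a different purpose: in step three, their absence characterizes the groups where all sets with constant horizontal normal are half-spaces.

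Since the criterion only involves $V_1\oplus V_2\oplus V_3$, one would like to drop the assumption on the step. This is not possible.

\begin{theorem}\label{five}
For every $s\ge5$ there is a Carnot group of step $s$, with no Engel-type quotient, in which the inner cone property fails along some direction.
\end{theorem}

There is however an exact criterion in arbitrary step, provided that
\begin{equation}\label{hyp}
[Z,[Z,X]]=0\qquad\text{for all }Z\in V_j,\ j\ge2.
\end{equation}
Put $\g'=[\g,\g]$ and $\g''=[\g',\g']$. Condition \eqref{hyp} holds for every $X$ if $s\le4$, and also if $\G$ is metabelian, that is, $\g''=0$.

\begin{theorem}\label{general}
Let $\G$ have any step and let $X\in V_1\setminus\{0\}$ satisfy \eqref{hyp}. Then $X$ fails to have the inner cone property if and only if there are an odd integer $k\ge3$, a form $\lambda\in V_k^*$ vanishing on $V_k\cap\g''$, a nonzero homogeneous polynomial $Q\ge0$ of degree $k-1$ on $V_1$, and a concave function $\nu:V_1\to\R$, such that
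\begin{gather}
Q(x+tX)=Q(x),\qquad \nu(x+tX)=\nu(x)+t\qquad\text{for all }x\in V_1,\ t\in\R,\label{obs1}\\
\lambda\big(\ad_x^{k-2}[Y,Y']\big)=(dQ\wedge d\nu)_x(Y,Y')\qquad\text{for a.e. }x\text{ and all }Y,Y'\in V_1.\label{obs2}
\end{gather}
The ``if'' part does not require \eqref{hyp}.
\end{theorem}

We do not obtain a necessary and sufficient condition for groups of step at least five when \eqref{hyp} fails. The reduction in Section~\ref{blow}, on the other hand, is valid in every Carnot group.

Our proofs use blow-ups in place of multiexponential maps. If the cone property fails, a blow-up gives a proper convex set which is stable under an open cone of directions and has a whole line in its boundary. We make such a set as symmetric as possible, in the spirit of Federer's dimension reduction and of the iterated tangents of Ambrosio, Kleiner and Le Donne \cite{AKL}. Under \eqref{hyp} it becomes an epigraph over a Euclidean space, and its horizontal normal turns out to be the gradient of a concave function. The use of semigroups is inspired by the work of Bellettini and Le Donne \cite{BL} on sets with constant normal.

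The paper is organized as follows. Section~\ref{blow} contains the blow-up and the reduction. In Section~\ref{proofs} we prove Theorems~\ref{general} and~\ref{four} and give an application to monotone sets. In Section~\ref{examples} we discuss a rigid line and prove Theorem~\ref{five}.

\section{Blow-ups of convex sets along a line}\label{blow}

In this section $\G$ is any Carnot group, $X\in V_1\setminus\{0\}$ and $\ell=\{e^{tX}:t\in\R\}$.

\subsection{Stable convex sets and the inner cone}

Let $K\subset V_1$ be an open convex cone containing $X$, and let $S$ be the semigroup generated by $\exp K$. Since $K$ generates $\g$, Krener's theorem (see \cite[Chapter~3]{J}) shows that the products $e^{Y_1}\cdots e^{Y_n}$ with $n\ge1$, $Y_i\in K$ and $\sum|Y_i|\le1$ form a set with nonempty interior $O$. By dilation, $\one\in\ol O$.

We denote by $\CK$ the class of open convex sets $\Omega$ such that $\Omega e^Y\subset\Omega$ for all $Y\in K$. It is invariant under left translations and under $\delta_t$, $t>0$. Note also that the interior of a convex set is convex, because left translations preserve lines.

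\begin{lemma}\label{limit}
Let $D_n$ be convex sets. Assume that for each bounded $U\subset\G$ we have, for all large $n$,
\begin{equation}\label{locstab}
(D_n\cap U)e^Y\subset D_n\qquad\text{for all }Y\in K\text{ with }|Y|\le1.
\end{equation}
Then $D_\infty:=\bigcup_m\Int\bigcap_{n\ge m}D_n$ belongs to $\CK$. Moreover, let $p_n\to p$. If $p_n\in\ol{D_n}$ for large $n$, then $pO\subset D_\infty$, and so $p\in\ol{D_\infty}$. If $p_n\notin D_n$ for large $n$, then $p\notin D_\infty$.
\end{lemma}

\begin{proof}
The set $D_\infty$ is an increasing union of open convex sets. If a bounded open set $U$ lies in $D_n$ for all large $n$, then so does $Ue^Y$ for $Y\in K$, by repeated use of \eqref{locstab}. Hence $D_\infty\in\CK$.

If $p_n\in\ol{D_n}$, we may perturb $p_n$ so that $p_n\in D_n$. Then \eqref{locstab} gives $p_nO\subset D_n$ for large $n$, and each point of $pO$ has a neighborhood contained in $p_nO$ for all large $n$. The last assertion is immediate.
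\end{proof}

For a constant sequence the lemma gives $\ol\Omega O\subset\Omega$ for all $\Omega\in\CK$.

Let $L=\exp\fl$, where $\fl$ is a graded subalgebra. We say that $L$ is \emph{$K$-confined} if there is $\Omega\in\CK$ with $\Omega\ne\G$ and $L\subset\ol\Omega$. In this case, let $\Omega_L$ be the interior of the intersection of all such sets. It belongs to $\CK$ and contains $LO$, so it is the smallest of them. Therefore $\Omega_L$ is invariant under left translation by $L$ and under $\delta_t$, $t>0$. Since $\Omega_L\neq\G$, it follows that $\one\notin\Omega_L$, and then $L\subset\p\Omega_L$.

\begin{proposition}\label{liouville}
Assume that there is no $K$ for which $\ell$ is $K$-confined. Then for each $r>0$ there is $\e>0$ with the following property. If $|X'-X|<\e$, $C$ is convex, $P\in\ol C$ and $B(Pe^{X'},r)\subset C$, then $B(Pe^{tX'},\e t)\subset C$ for $0<t\le1$. In particular, $X$ has the inner cone property.
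\end{proposition}

\begin{proof}
Suppose that the first assertion fails for some $r$. After left translations we have $X_n\to X$, convex sets $C_n$, numbers $t_n\in(0,1]$ and points $p_n\notin C_n$ with
\[
\one\in\ol{C_n},\qquad B(e^{X_n},r)\subset C_n,\qquad \dist(p_n,e^{t_nX_n})<t_n/n.
\]
Since $r\le t_n/n+(1-t_n)|X_n|$, we may assume that $t_n\to\bar t<1$. Approximating $\one$ by points of $C_n$ and using convexity, we see that $e^{tX_n}\in\ol{C_n}$ for $0\le t\le1$.

Choose a neighborhood $U_0$ of $e^{\bar tX}$ and $\eta\in(0,|X|)$ such that $pe^{(1-\bar t)Y}\in B(e^X,r/2)$ whenever $p\in U_0$ and $|Y-X|<\eta$. Let $K$ be the cone generated by these vectors $Y$. For large $n$ we have $B(e^X,r/2)\subset C_n$. By convexity there is then $c>0$, independent of $n$, such that
\[
(C_n\cap U_0)e^Y\subset C_n\qquad\text{for all }Y\in K\text{ with }|Y|\le c.
\]
Put $\rho_n=t_n/\sqrt n$ and $D_n=\delta_{1/\rho_n}(e^{-t_nX_n}C_n)$. These sets satisfy \eqref{locstab}. For each $\tau\in\R$ and large $n$ we have $t_n+\tau\rho_n\in[0,1]$, whence $e^{\tau X_n}\in\ol{D_n}$. The points $\delta_{1/\rho_n}(e^{-t_nX_n}p_n)$ are outside $D_n$ and tend to $\one$. Lemma~\ref{limit} gives $\ell\subset\ol{D_\infty}$ and $\one\notin D_\infty$. Thus $\ell$ is $K$-confined, a contradiction.

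To get \eqref{cone}, note that $B(Pe^X,2r)\subset C$ implies $B(P'e^X,r)\subset C$ for all $P'$ close to $P$.
\end{proof}

\subsection{Reduction to a homogeneous space}

Given a graded subalgebra $\fl$, write $V_j=(\fl\cap V_j)\oplus\fm_j$ and $\fm=\bigoplus\fm_j$. Solving layer by layer in the Baker--Campbell--Hausdorff formula, one sees that $x\mapsto Le^x$ identifies $\fm$ with $L\backslash\G$. The right action $x\mapsto x\cdot p$ of $\G$ on $\fm$ is polynomial and satisfies $\delta_t(x\cdot p)=\delta_tx\cdot\delta_tp$ for all $t\ne0$. We denote by $\bar Z$ the vector field with flow $x\cdot e^{tZ}$. The map $Z\mapsto\bar Z$ is a Lie algebra homomorphism, and
\begin{equation}\label{zero}
\bar Z\text{ vanishes at }Lp\quad\Longleftrightarrow\quad\Ad_pZ\in\fl.
\end{equation}
Let $k$ be the largest index with $\fm_k\ne0$. The normal subgroup $\exp\bigoplus_{j>k}V_j\subset L$ acts trivially. Hence $\exp\fm_k$ acts by Euclidean translations, which commute with the action of $\G$. We write the points of $\fm$ as $(y,w)$, with $y\in\bigoplus_{j<k}\fm_j$ and $w\in\fm_k$.

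\begin{proposition}\label{model}
If $\ell$ is $K$-confined, there is a graded subalgebra $\fl\ni X$ with the following properties.
\begin{enumerate}
\item[(i)] The index $k$ is odd, $k\ge3$, and $\fm_k=\R W$ is a line, which we identify with $\R$.
\item[(ii)] There is an open set $\Omega\subset\fm$, invariant under $\delta_t$ for $t>0$, whose preimage in $\G$ belongs to $\CK$, such that $0\in\p\Omega$, $(0,1)\in\Omega$ and $(0,-1)\notin\ol\Omega$.
\item[(iii)] If $y\ne0$ and $\bar X(y,w)=c\,\p_w$, then $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the graded subalgebras $\fl\ni X$ such that $L$ is $K$-confined, choose one of maximal dimension. Then $\fm\ne0$, because $L\subset\p\Omega_L$. Let $\Omega$ be the image of $\Omega_L$ in $\fm$, and let $\mathcal Z\ni0$ be the zero set of $\bar X$.

\step{Step 1.} We show that $\mathcal Z\cap\p\Omega=\{0\}$.

Otherwise there is $p\in\p\Omega_L\setminus L$ with $\Ad_pX\in\fl$. Consider the group $\G\rtimes\R_+$ of all maps $h\mapsto h_0\,\delta_t(h)$ of $\G$, with $h_0\in\G$ and $t>0$. Its Lie algebra is $V_0\oplus\g$, where the line $V_0$ generates the dilations, and conjugation by $\delta_n$ acts on $V_j$ as $n^j$. The subgroup $\hat L=L\rtimes\R_+$ preserves $\Omega_L$.

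Let $\fh$ be the Lie algebra of $p^{-1}\hat Lp$. It contains $X$. It does not contain $V_0$: otherwise $p\,\delta_t(p^{-1})\in L$ for all $t>0$, and $t\to0$ would give $p\in L$. As $n\to\infty$, the subalgebras $\delta_n\fh$ converge in the Grassmannian to the span $\fh_\infty$ of the components of highest degree of the elements of $\fh$. Thus $\fh_\infty$ is a graded subalgebra of $\g$, it contains $X$, and $\dim\fh_\infty=\dim\fl+1$.

The set $D_n=\delta_n(p^{-1}\Omega_L)\in\CK$ is preserved by $\exp(\delta_n\fh)$, and $\one\in\p D_n$. Given $Z\in\fh_\infty$, choose $Z_n\in\delta_n\fh$ with $Z_n\to Z$. The points $\exp(Z_n)(\one)\in\p D_n$ converge to $e^Z$. By Lemma~\ref{limit}, $\exp\fh_\infty\subset\p D_\infty$. Hence $\exp\fh_\infty$ is $K$-confined, against the maximality of $\fl$.

\step{Step 2.} We find $x_+\in\mathcal Z\cap\Omega$ such that $\delta_{-1}x_+\in\mathcal Z\setminus\ol\Omega$.

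Let $R$ be the closure of $0\cdot S$. This set has nonempty interior, lies in $\ol\Omega$, and is invariant under positive dilations and under the forward flow of $\bar X$. Since $\delta_{-1}S=S^{-1}$, and since $0\cdot\sigma^{-1}\in\Omega$ with $\sigma\in S$ would imply $0\in\Omega$, we have
\begin{equation}\label{opposite}
\delta_{-1}R\cap\Omega=\varnothing.
\end{equation}
As $\mathcal Z$ is invariant under $\delta_{-1}$, by Step~1 it suffices to find a nonzero point of $R\cap\mathcal Z$.

Take $x\in R\setminus\{0\}$. If $x\in\mathcal Z$ we are done. Otherwise $x(t)=x\cdot e^{tX}$ is a nonconstant polynomial, with components $x_j(t)\in\fm_j$. Put $\gamma=\max_j(\deg x_j)/j>0$. Since
\[
\delta_{1/t}x(t)=(\delta_{1/t}x)\cdot e^X\longrightarrow0\cdot e^X=0\qquad\text{as }t\to+\infty,
\]
we have $\gamma<1$. The limit $x_+=\lim_{t\to+\infty}\delta_{t^{-\gamma}}x(t)$ exists, is nonzero and belongs to $R$. Finally $x_+\in\mathcal Z$, because for every $\tau$
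\[
x_+\cdot e^{\tau X}=\lim_{t\to+\infty}\delta_{t^{-\gamma}}x(t+\tau t^\gamma)=x_+.
\]

\step{Step 3.} We conclude the proof.

By Steps 1 and 2, $\mathcal Z\setminus\{0\}$ is disconnected. The set $\mathcal Z$ is invariant under dilations and under translations by $\fm_k$. A point $(y,w)\in\mathcal Z$ with $y\ne0$ can therefore be joined in $\mathcal Z\setminus\{0\}$ to any $(0,w_1)$ with $w_1\ne0$: first move $w$ to $w_1$, then dilate $y$ to $0$. If such a point existed, $\mathcal Z\setminus\{0\}$ would be connected. Hence $\mathcal Z=\fm_k$ and $\dim\fm_k=1$. Since $\delta_{-1}x_+\ne x_+$, the index $k$ is odd. We take $W=x_+$, which gives (ii).

If $k=1$, then $\G$ acts on $\fm=\R$ by translations and $X\pm\eta W\in K$ for small $\eta$. So $R=\fm$, which contradicts \eqref{opposite}. This proves (i).

By (ii) and dilation invariance, for each $y$ the point $(y,w)$ lies in $\Omega$ for large positive $w$ and outside $\Omega$ for large negative $w$. In the situation of (iii) we have $c\ne0$, because $\mathcal Z=\fm_k$, and this vertical line is an orbit of $\bar X$. The forward flow of $\bar X$ preserves $\Omega$, so $c>0$.
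\end{proof}

\section{Characterization of the inner cone property}\label{proofs}

\subsection{Convex epigraphs and concave functions}\label{epi}

\begin{proof}[Proof of Theorem~\ref{general}, ``only if'' part]
By Proposition~\ref{liouville}, $\ell$ is $K$-confined for some $K$. From now on we use only this fact and \eqref{hyp}. Let $\fl$, $k$, $W$ and $\Omega$ be given by Proposition~\ref{model}.

\step{Step 1.} We show that $\fm=\fm_1\oplus\R W$.

Otherwise let $j\ge2$ be the largest index below $k$ with $\fm_j\ne0$, and take $Z\in\fm_j\setminus\{0\}$. Then $[Z,X]\in\fl+cW$ for some $c\in\R$. By \eqref{hyp} we have $\Ad_{e^{\pm Z}}X=X\pm[Z,X]$, while $\Ad_pW\in W+\fl$ for every $p$. Applying \eqref{zero} to $X\mp cW$, we get $\bar X=\pm c\,\p_w$ at the points $\pm Z$. This contradicts (iii).

Let $\pi:V_1\to\fm_1$ be the projection along $\fl\cap V_1$. Note that $\fm_1\ne0$, since $V_1$ generates $\g$. By homogeneity,
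\[
\bar Y=\p_{\pi Y}+\theta_y(Y)\,\p_w\qquad\text{for }Y\in V_1,
\]
where $\theta_y(Y)$ is linear in $Y$ and is a homogeneous polynomial of degree $k-1$ in $y$. In particular $\bar X=Q(y)\p_w$, and $Q(y)>0$ for $y\ne0$ by (iii).

\step{Step 2.} We write $\Omega$ as an epigraph.

For $y\ne0$ the vertical lines are orbits of $\bar X$. Together with (ii), this gives $\Omega=\{w>g(y)\}$, where $g$ is finite and positively homogeneous of degree $k$. There is $c_0$ such that $v+c_0|v|X\in K$ for all $v\in\fm_1\setminus\{0\}$. For bounded $y$ and $v$, the time-one flow of this vector maps $(y,w)$ to $(y+v,w+O(|v|))$, and it preserves $\Omega$. Hence $g(y+v)\le g(y)+O(|v|)$, and $g$ is locally Lipschitz.

We now regard $Q$, $g$ and the $1$-form $\theta$ as defined on $V_1$, by putting $y=\pi x$. Let $\mathcal D$ be the set, of full measure, of those $x\in V_1$ with $\pi x\ne0$ at which $g$ is differentiable. For $x\in\mathcal D$ define
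\[
\alpha_x=\frac{\theta_x-dg_x}{Q(x)}\in V_1^*.
\]
Then $\alpha_x$ depends only on $\pi x/|\pi x|$, it is bounded, and $\alpha_x(X)=1$.

\step{Step 3.} We show that
\begin{equation}\label{mono}
(\alpha_{x_1}-\alpha_{x_0})(x_1-x_0)\le0\qquad\text{for all }x_0,x_1\in\mathcal D.
\end{equation}
Put $Y=x_1-x_0$ and $x_t=x_0+tY$. If $\pi Y=0$ there is nothing to prove. Otherwise define
\[
\tau(t)=\int_0^tQ(x_\sigma)\,d\sigma,\qquad \psi(t)=\int_0^t\theta_{x_\sigma}(Y)\,d\sigma-g(x_t).
\]
The function $\tau$ is strictly increasing. The integral curve of $\bar Y+a\bar X$ issuing from $(\pi x_0,b)$ is in $\Omega$ at time $t$ exactly when $\psi(t)+a\tau(t)+b>0$. By convexity, these times form an interval for all $a,b\in\R$. This forces $\psi\circ\tau^{-1}$ to be concave. Its derivatives at $\tau(0)$ and $\tau(1)$ are $\alpha_{x_0}(Y)$ and $\alpha_{x_1}(Y)$, and \eqref{mono} follows.

\step{Step 4.} We construct $\nu$ and $\lambda$.

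Replace $x_0$ with $tx_0$ in \eqref{mono} and let $t\to0^+$. This gives $\alpha_{x_1}(x_1)\le\alpha_{x_0}(x_1)$. Define
\[
\nu(x)=\inf_{x_0\in\mathcal D}\alpha_{x_0}(x).
\]
Then $\nu$ is finite and concave, and \eqref{obs1} holds. For $x\in\mathcal D$ we have $\nu\le\alpha_x$ with equality at $x$, so $d\nu_x=\alpha_x$ almost everywhere. Therefore $\theta=dg+Q\,d\nu$. Differentiating in the sense of distributions, we obtain
\begin{equation}\label{dtheta}
d\theta=dQ\wedge d\nu\qquad\text{almost everywhere.}
\end{equation}

We have $[\bar Y,\bar Y']=d\theta(Y,Y')\p_w$ and $[\bar Y,f\p_w]=(\p_Yf)\p_w$ for every function $f$ of $y$. Thus $\g'$ is mapped to commuting fields $f(y)\p_w$, and $f$ is constant for elements of $V_k$. Define $\lambda\in V_k^*$ by $\bar Z=(k-2)!\,\lambda(Z)\p_w$. It vanishes on $V_k\cap\g''$. Since $d\theta(Y,Y')$ is a homogeneous polynomial of degree $k-2$, differentiating it $k-2$ times in the direction $x$ gives
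\begin{equation}\label{lam}
\lambda(\ad_x^{k-2}[Y,Y'])=d\theta_x(Y,Y').
\end{equation}
Now \eqref{obs2} follows from \eqref{dtheta}.
\end{proof}

\subsection{Convex sets without inner cones}\label{without}

The next construction extends the one given for filiform groups in \cite[Section~4.2]{MM}. We call a function \emph{quasiconcave} along a curve if its superlevel sets are intervals.

\begin{proof}[Proof of Theorem~\ref{general}, ``if'' part]
We may assume that $\nu(0)=0$. Contracting \eqref{obs2} with $X$ shows that $\lambda\ne0$, since $dQ\not\equiv0$. By \eqref{obs2}, the closed form $d(Q\,d\nu)$ is polynomial, so it equals $d\theta$ for a polynomial $1$-form $\theta$. The form $\theta-Q\,d\nu$ is closed and locally bounded. Hence it equals $dg$, where $g$ is locally Lipschitz and $g(0)=0$.

Extend $\lambda$ by zero to the other layers. On $V_1\times\R\ni(x,w)$ define
\[
\bar Y=\p_Y+\theta_x(Y)\p_w\quad(Y\in V_1),\qquad
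\bar Z=(k-2)!\,\lambda(e^{\ad_x}Z)\,\p_w\quad(Z\in\g').
\]
This is a Lie algebra homomorphism. Indeed, brackets of two elements of $V_1$ are preserved by \eqref{obs2}. The other brackets are preserved because $\lambda$ vanishes on the ideal $\g''$ and the operators $\ad_Y$ commute on $\g'/\g''$. The fields are complete, so they generate a right action of $\G$.

Consider the continuous function
\[
F(x,w)=w-g(x)+\max\{\nu(x),0\}.
\]
Fix $Y\in V_1$. For almost every $x$, along the integral curves $(x+tY,w(t))$ of $\bar Y$ we have, for almost every $t$,
\begin{equation}\label{Fdot}
\frac{d}{dt}(w-g)=Q\,\frac{d\nu}{dt},\qquad\text{and so}\qquad
\frac{dF}{dt}=\big(Q+1_{\{\nu>0\}}\big)\frac{d\nu}{dt}.
\end{equation}
Since $Q\ge0$ and $\nu$ is concave, $F$ is quasiconcave along these curves. By continuity, it is quasiconcave along all integral curves of $\bar Y$. Therefore $C=\{p\in\G:F(0\cdot p)>0\}$ is open and convex.

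For $Y=X$, \eqref{Fdot} and continuity show that $w-g$ grows at the constant rate $Q(x)$ along every integral curve. This rate is zero on the curve through the origin. Taking $W\in V_k$ with $\bar W=\p_w$, we get
\begin{equation}\label{axis}
F(0\cdot e^{tX}e^{\tau W})=\max\{t,0\}+\tau.
\end{equation}
Thus $P=e^{-X/2}$ belongs to $\ol C$ and $Pe^X\in\Int C$, but $Pe^{X/2}\notin C$.
\end{proof}

\subsection{Groups of step at most four}

\begin{lemma}\label{engel}
A vector $X\in V_1$ is an Engel direction if and only if there are $\lambda\in V_3^*$, $\nu\in V_1^*$ and a nonzero positive semidefinite symmetric form $q$ on $V_1$ such that $q(X,\cdot)=0$, $\nu(X)=1$ and
\begin{equation}\label{E}
\lambda([A,[Y,Y']])=q(A,Y)\nu(Y')-q(A,Y')\nu(Y)\qquad\text{for all }A,Y,Y'\in V_1.
\end{equation}
\end{lemma}

\begin{proof}
In $\mathfrak e_n$, identity \eqref{E} holds if $\lambda$ and $\nu$ are the coordinates along $W$ and $X_0$, and $q$ is the sum of the squares of the coordinates along the $Y_i$. These data can be pulled back to $\g$.

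Conversely, write $q=\sum_{i=1}^ny_i^2$ with independent linear forms $y_i$. They vanish at $X$, so we can choose $A_i\in V_1$ with $y_j(A_i)=\delta_{ij}$ and $\nu(A_i)=0$. Map $A\in V_1$ to $\nu(A)X_0+\sum y_i(A)Y_i$, map $Z\in V_2$ to $\sum\lambda([A_i,Z])T_i$, map $Z\in V_3$ to $\lambda(Z)W$, and map the other layers to zero. By \eqref{E} this is a homomorphism onto $\mathfrak e_n$, and it sends $X$ to $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
If $X$ is an Engel direction, then \eqref{obs1} and \eqref{obs2} hold with $k=3$ and $Q(x)=q(x,x)/2$. So the inner cone property fails.

For the converse, by Proposition~\ref{liouville} it suffices to prove that $X$ is an Engel direction if $\ell$ is $K$-confined. We use the construction of Section~\ref{epi}, where now $k=3$. Choose linear coordinates $(y_1,\dots,y_n,u)$ on $V_1$ such that $y=\pi x$ and $Q=|y|^2/2$. The coefficients of $\Phi=d\theta$ are linear functions of $y$, and $dQ\wedge\Phi=0$ by \eqref{dtheta}.

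We divide $\Phi$ by $dQ$ with the usual Koszul homotopy. Write $\Phi=\sum_{j\le n}\Phi_j$, where each term of $\Phi_j$ contains exactly $j$ of the factors $dy_i$. Then $dQ\wedge\Phi_j=0$ for each $j$. Let $D=\sum_i\iota_i\,\p_{y_i}$, where $\iota_i$ is contraction with the $i$-th coordinate vector. The Leibniz rule and Euler's identity give
\[
0=D(dQ\wedge\Phi_j)=(n-j+1)\Phi_j-dQ\wedge D\Phi_j.
\]
Hence $\Phi=dQ\wedge\mu$ for a constant form $\mu\in V_1^*$. Contracting this identity and \eqref{dtheta} with $X$, we find $\mu(X)=1$. By \eqref{lam}, identity \eqref{E} holds with $\mu$ in place of $\nu$ and with $q$ equal to the Hessian of $Q$. So $X$ is an Engel direction.

Finally, if there are no Engel directions, Proposition~\ref{liouville} applies to every unit vector. The uniform choice of $\e$ follows from the compactness of the unit sphere of $V_1$.
\end{proof}

The following property of monotone sets is a basic tool in the classifications of \cite{CK,M}, see \cite[Lemma~4.8]{CK} and \cite[Lemma~3.4]{M}.

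\begin{corollary}
Let $\G$ have step at most four. Then $\g$ has no Engel-type quotient if and only if, for every monotone set $E$, each line which meets $\p E$ twice is contained in $\p E$.
\end{corollary}

\begin{proof}
Assume that there is no Engel-type quotient. Apply Theorem~\ref{four} to $E$ and to its complement. It shows that, on any line, a point of $\p E$ cannot lie strictly between another point of $\p E$ and a point outside $\p E$. Let $\gamma$ be a line with $\gamma(0),\gamma(1)\in\p E$. Then $\gamma(t)\in\p E$ for $t\notin[0,1]$. The same holds for $0<t<1$, since $\gamma(1)$ lies between $\gamma(t)$ and $\gamma(2)$.

If $X$ is an Engel direction, take $\nu$ linear in Section~\ref{without}. By \eqref{Fdot} the set $C$ is monotone, and by \eqref{axis} its boundary meets $\ell$ in a half-line.
\end{proof}

\section{Two examples}\label{examples}

We shall use the following remark. Let $U_1,U_2,U_3\in V_1$ be independent, and suppose that there is $Z\in V_3$ such that, for all $i,j,l\in\{1,2,3\}$,
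\begin{equation}\label{triple}
[U_i,[U_j,U_l]]=\begin{cases}(l-j)Z&\text{if $i,j,l$ are distinct,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Then \eqref{E} implies $\lambda(Z)=0$. Indeed, the span $\mathcal U$ of the $U_i$ contains independent vectors $Y,Y'\in\ker\nu$, so $\lambda$ induces a degenerate pairing between $\mathcal U$ and $\Lambda^2\mathcal U$. By \eqref{triple}, this pairing is diagonal with entries $\lambda(Z)$, $-2\lambda(Z)$, $\lambda(Z)$.

In both examples, $\g$ is generated by polynomial vector fields which are homogeneous of degree $-1$. It is therefore stratified, and $\G$ acts on the right through their flows. In the formulas for the coefficients, the indices $i+1$ and $i+2$ are taken modulo $3$.

\subsection{Inner cones along a rigid line}\label{rigid}

On $\R_t\times\R^3_y\times\R_w$, with weights $1,1,3$, let
\[
X=\p_t+|y|^2\p_w,\qquad U_i=\p_{y_i}+i\,y_{i+1}y_{i+2}\,\p_w\quad(i=1,2,3).
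\]
Here $\g$ has step three, $V_3=\R\p_w$, and \eqref{triple} holds with $Z=\p_w$. So there is no Engel direction, and by Theorem~\ref{four} every direction has the inner cone property.

On the other hand, a curve with velocity $aX+\sum v_iU_i$ satisfies $\dot w\ge(a-3|v|)|y|^2$. If it starts from the origin and its control is uniformly close to $X$, then $w\ge0$ at the endpoint, with equality only if $v\equiv0$. Thus the line $e^{tX}$ is rigid, $X$ is not pliable, and no multiexponential map is open at $(X,\dots,X)$.

\subsection{A counterexample in step five}

Write the vectors of $\R^6$ as $y=(x,x')$ and $v=(\xi,\xi')$, with $x,x',\xi,\xi'\in\R^3$. Let $z$ be a $3\times3$ matrix, with Euclidean norm $|z|$. Define
\begin{gather*}
\beta(y,v)_{ij}=x_i\xi'_j-x'_j\xi_i,\qquad Q=|y|^4+|z|^2,\\
\omega(z,v)=\sum_{i=1}^3i\,\big[(zz^T)_{i+1,i+2}\,\xi_i+(z^Tz)_{i+1,i+2}\,\xi'_i\big].
\end{gather*}
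Fix $\kappa\in(0,1]$, to be chosen small. On $\R_t\times\R^6_y\times\R^9_z\times\R_w$, with weights $1,1,2,5$, consider
\[
X=\p_t+Q\,\p_w,\qquad Y_v=v\cdot\p_y+\beta(y,v)\cdot\p_z+\kappa^2\omega(z,v)\,\p_w.
\]
Put $U_i=Y_{(e_i,0)}$ and $U_i'=Y_{(0,e_i)}$. Since $\ad_{U_1}^4X=24\,\p_w$, these fields generate a stratified algebra $\g$ of step five and rank seven.

\begin{proof}[Proof of Theorem~\ref{five}]
\step{Step 1.} We show that $\g$ has no Engel direction.

The elements of $V_3$ have the form $f\p_w$, where $f$ is a linear combination of the monomials $y_ay_b$ and $z_{ij}$. Suppose that $X^*$ is an Engel direction, with data $\lambda,q,\nu$ as in Lemma~\ref{engel}. Extend $\lambda$ linearly to all such $f$.

The field $U_i$ maps the $i$-th row of $z$ to $-x'$, and it annihilates the other rows and $x'$. It follows that \eqref{triple} holds with $Z=\kappa^2|x'|^2\p_w$. Similarly, using columns, \eqref{triple} holds for the $U_i'$ with $Z=\kappa^2|x|^2\p_w$. Therefore
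\begin{equation}\label{traces}
\lambda(|x|^2)=\lambda(|x'|^2)=0.
\end{equation}
Since $\ad_X^2=0$ on $V_1$, we have $q(X,X)=\lambda([X,[X,X^*]])=0$, and so $q(X,\cdot)=0$. From $[X,[U_i,U'_j]]=-4z_{ij}\p_w$ and \eqref{E} we get $\lambda(z_{ij})=0$. Next,
\begin{align*}
[Y_v,[Y_v,X]]&=\big(8\langle y,v\rangle^2+4|y|^2|v|^2+2|\beta(y,v)|^2\big)\p_w,\\
|\beta(y,v)|^2&=|x|^2|\xi'|^2+|x'|^2|\xi|^2-2\langle x,\xi\rangle\langle x',\xi'\rangle.
\end{align*}
Hence \eqref{E} and \eqref{traces} give
\[
\nu(X)\,q(Y_v,Y_v)=\lambda\big(8\langle x,\xi\rangle^2+12\langle x,\xi\rangle\langle x',\xi'\rangle+8\langle x',\xi'\rangle^2\big).
\]
As a quadratic form in $v$, the left-hand side is semidefinite and the right-hand side has trace zero. So both vanish, and $\lambda(y_ay_b)=0$ for all $a,b$. We conclude that $\lambda=0$. This is impossible, because $\lambda([A,[A,X^*]])=q(A,A)$.

\step{Step 2.} We show that, for small $\kappa$, the continuous function
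\[
F=w-\tfrac15N^5-\kappa G+\tfrac15(t-N)_+^5,\qquad\text{where }N=Q^{1/4},\quad G=\frac{|y|^2|z|^2}{N},
\]
is quasiconcave along the integral curves of all fields $aX+Y_v$. Here $G=0$ where $N=0$.

Along such a curve $y$ and $z$ are affine functions of the parameter, with $\dot y=v$ and $\dot z=\beta(y,v)$. Quasiconcavity passes to limits, so we may assume that $|v|=1$ and that $z$ never vanishes on the curve. Then $\dot F=(Q+(t-N)_+^4)\,m$, where
\[
m=a-\dot N-\chi\varphi,\qquad\chi=\frac1{1+(t/N-1)_+^4},\qquad\varphi=\frac{\kappa\dot G-\kappa^2\omega(z,v)}{Q}.
\]
It suffices to prove that $\dot m<0$ at every point where $m=0$. By homogeneity we may assume that $N=1$ at this point. Put
\[
\zeta=|z|>0,\qquad b=|\dot z|,\qquad E=|y|\zeta+b.
\]
Below, $c_1,c_2,\dots$ are positive absolute constants.

We first estimate $\ddot N$. Let $h=|\langle y,v\rangle|$ and $\varrho=(|y|^2-h^2)^{1/2}$. The entries of $\beta(y,v)$ are among the components of $y\wedge v$, so $b\le\varrho$. We have $|\dot Q|\le4|y|^2h+2\zeta b$ and $\ddot Q=12h^2+4\varrho^2+2b^2$. Using $|y|^4+\zeta^2=1$, we find
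\begin{align*}
4\ddot N=\ddot Q-\tfrac34\dot Q^2&\ge12h^2+4\varrho^2+2b^2-3(2|y|^2h+\zeta b)^2\\
&=4\varrho^2-b^2+3(2\zeta h-|y|^2b)^2\ \ge\ 3\varrho^2+3(2\zeta h-|y|^2b)^2.
\end{align*}
Since $E\le\zeta h+2\varrho$ and $2\zeta h\le|2\zeta h-|y|^2b|+\varrho$, it follows that
\begin{equation}\label{N2}
\ddot N\ge c_1E^2.
\end{equation}

We now estimate $\varphi$. The function $H=|y|^2|z|^2$ satisfies
\[
H+|\dot H|\le c_2\zeta E,\qquad
\ddot H=2\zeta^2+8\langle y,v\rangle\langle z,\dot z\rangle+2|y|^2b^2\ge2\zeta^2-c_2\zeta E.
\]
Moreover $|\omega|\le c_2\zeta^2$ and $|\dot\omega|\le c_2\zeta E$, while $\dot N$ and $\ddot N$ are bounded. Therefore
\begin{equation}\label{phi}
|\varphi|\le c_3(\kappa\zeta E+\kappa^2\zeta^2),\qquad
\dot\varphi\ge2\kappa\zeta^2-c_3(\kappa\zeta E+\kappa^2\zeta^2).
\end{equation}

Finally, $m=0$ implies that $a$ is bounded. As a function of $\sigma=t/N$, the factor $\chi$ satisfies $|\chi'(\sigma)|\le c_4\chi/(1+|\sigma|)$. Since $\dot\sigma=a-\sigma\dot N$, we get $|\dot\chi|\le c_5\chi$. By \eqref{N2}, \eqref{phi} and $0<\chi\le1$,
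\[
-\dot m=\ddot N+\chi\dot\varphi+\dot\chi\varphi
\ge\chi\big(c_1E^2+2\kappa\zeta^2-c_6\kappa\zeta E-c_6\kappa^2\zeta^2\big)
\ge\chi\zeta^2(2\kappa-c_7\kappa^2).
\]
This is positive if $\kappa<2/c_7$, and Step 2 is complete.

\step{Step 3.} We conclude the proof for $s=5$.

By Step 2, the open set $C=\{p\in\G:F(0\cdot p)>0\}$ is convex. With $W=\p_w\in V_5$ we have $F(0\cdot e^{tX}e^{\tau W})=\frac15t_+^5+\tau$. Hence $P=e^{-X/2}\in\ol C$ and $Pe^X\in\Int C$, while $Pe^{X/2}\notin C$. So $X$ does not have the inner cone property.

\step{Step 4.} We treat the case $s>5$.

Let $\mathbb U$ be the group of unipotent upper triangular matrices of order $s+1$, which has step $s$. In $\G\times\mathbb U$, the convex set $C\times\mathbb U$ violates \eqref{cone} along $X$. Suppose that the product has an Engel direction $X^*$, with data $\lambda,q,\nu$. The standard generators $E_i$ of the second factor satisfy $[E_i,[E_i,X^*]]=0$, so \eqref{E} gives $q(E_i,\cdot)=0$. Thus $q(A,A)>0$ for some $A$ in the first layer of $\g$, and $[A,[A,E_i]]=0$ gives $\nu(E_i)=0$. By Lemma~\ref{engel}, the component of $X^*$ in $\g$ is then an Engel direction of $\g$. This contradicts Step~1.
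\end{proof}

\end{document}
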